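\documentclass[aps,pre,amsmath,amssymb]{revtex4}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\he}{\hat\varepsilon}
\begin{document}

\title{Chaotic systems with spin 1/2: Spectral correlations at all times and all spin relaxation rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The periodic-orbit theory of chaotic systems with spin 1/2 is extended from ergodic spin motion to arbitrary anisotropic spin relaxation. Under the usual semiclassical assumptions, the orbit sums yield a power series in the relaxation rates. It converges, at all times, to the form factor of the corresponding random-matrix crossover ensemble. For axially symmetric coupling the two-level correlator is reduced exactly to a convergent fourfold integral. This covers the crossovers from both the orthogonal and the unitary ensemble to the symplectic one. The symplectic correlator is recovered at strong coupling, without any choice of a Stokes constant.
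\end{abstract}

\maketitle

\section{INTRODUCTION}

According to the conjecture of Bohigas, Giannoni and Schmit \cite{BGS}, the levels of a classically chaotic system fluctuate like the eigenvalues of a Gaussian random matrix. The semiclassical explanation began with the diagonal approximation \cite{Berry} and the orbit pairs of Sieber and Richter \cite{SR}, whose generalizations give the small-time form factor to all orders \cite{M05}. Times beyond the Heisenberg time $T_H$ were reached by combining ratios of spectral determinants with the Riemann-Siegel look-alike \cite{H07,RS,M09}. Correlations of more than two levels are treated in \cite{MN}, and \cite{MS} is a recent review.

For spin 1/2, each orbit is weighted with the trace of a spin transport matrix \cite{BK}. Braun \cite{Braun} took these matrices to be uniformly distributed on $SU(2)$ and obtained the correlator of the Gaussian symplectic ensemble (GSE) for all times. One oscillatory term, which causes the logarithmic singularity of the form factor and had been estimated by Keppeler \cite{Kepp}, does not occur in his orbit expansion. He restored it by Borel summation, fixing the Stokes constant by a reality condition.

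The uniform distribution requires the spin to relax much faster than $T_H$. When the two times are comparable, the level statistics depends on the relaxation rates. These may be very unequal: in a small planar quantum dot the coupling acts first as a spin-dependent flux and flips the spin only in higher order \cite{AF}. Little is known about this regime. Nagao and Saito \cite{NS} computed, to second order in time, the correlation between the spectra with and without spin-orbit coupling. Oscillatory terms were found to second order for the crossover from the orthogonal ensemble (GOE) to the unitary one (GUE) \cite{S09}. In random matrix theory (RMT) the crossovers that end in the GUE are solved \cite{PM}. For those from the GOE or GUE to the GSE we know of Wigner surmises \cite{SBW}, but of no exact correlator for large matrices.

Here we drop the assumption of ergodic spin motion and obtain two results. First, periodic orbits reproduce the RMT form factor at all times for any three relaxation rates (Sec.~\ref{equiv}). The result of \cite{Braun} is the limit of infinite rates. Second, we solve the crossover for axially symmetric coupling, including the isotropic GOE--GSE case (Sec.~\ref{exact}). The first result is conditional on semiclassical assumptions of the customary kind, which we state and do not prove. The second is a statement of RMT and does not depend on them.

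\section{Complex correlator, form factor and generating function}

Let $\Delta$ be the mean spacing of Kramers doublets. We measure energies from a reference energy in units of $\Delta/2\pi$, and the time $\tau$ in units of $T_H=2\pi\hbar/\Delta$. If the doublets lie at $x_k$, the spectral determinant is the square of the Kramers root
\[
D(z)=\prod_k(z-x_k).
\]
With $G=D'/D$, the complex correlator and the form factor are defined for $\operatorname{Im}\varepsilon>0$ by
\begin{equation}
C(\varepsilon)=2\left\langle G(\varepsilon/2)\,G(-\varepsilon/2)\right\rangle-\frac12
=2\int_0^\infty e^{i\varepsilon\tau}K(\tau)\,d\tau .
\label{CK}
\end{equation}
On the real axis, $\operatorname{Re}C$ is the connected two-level function. We use the generating function
\begin{equation}
Z=\left\langle\frac{D(c_1)D(c_2)D(c_3)D(c_4)}{D(a)^2\,D(b)^2}\right\rangle,
\qquad \operatorname{Im}a>0>\operatorname{Im}b .
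\label{Z}
\end{equation}
The arguments are denoted collectively by $z_\alpha$, and their exponents by $q_\alpha=1$ or $-2$. For $c_1=c_2$ and $c_3=c_4$ this is the usual ratio of four determinants. Keeping the $c_j$ apart is essential below.

Averages of Green functions taken on the same side of the real axis factorize, with $\langle G\rangle=\mp i/2$. Therefore
\begin{equation}
C(\varepsilon)=\tfrac12\,\partial_a\partial_bZ-\tfrac12=\tfrac14(\partial_a+\partial_b)^2Z
\quad\text{at}\quad a=c_1=c_2=\frac\varepsilon2,\quad b=c_3=c_4=-\frac\varepsilon2 .
\label{ZtoC}
\end{equation}

\section{Semiclassical generating function with incomplete spin relaxation}
\label{orbits}

The Hamiltonian contains a term $\hbar\,\boldsymbol\Omega(p,q)\cdot\boldsymbol\sigma/2$ that preserves time reversal and is too weak to affect the classical motion. Above the real axis the trace formula \cite{BK} gives
\begin{equation}
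D\propto\exp\Big[-i\pi\bar N-\frac12\sum_\gamma F_\gamma\,\tr U_\gamma\;e^{iS_\gamma/\hbar}\Big].
\label{Gutz}
\end{equation}
Here $\bar N$ is the smoothed number of doublets, and $F_\gamma$, $S_\gamma$, $U_\gamma$ are the stability amplitude, action and spin transport matrix of the orbit $\gamma$. We make three assumptions.

(i) The energy average retains only sets of orbits that differ by reconnections in encounters. These are counted by the ergodic sum rules of \cite{M05,M09}.

(ii) Spin transport is a Brownian motion on $SU(2)$, as in \cite{NS}, but possibly anisotropic. Its generator per unit $\tau$ is $\sum_j\kappa_j\partial^2/\partial s_j^2$, where $s_j$ is the angle of the rotation $e^{is_j\sigma_j/2}$. The $\kappa_j\ge0$ are the principal values of $T_H\int_0^\infty\langle\Omega_i(t)\Omega_j(0)\rangle dt$. Different links and encounters are independent, while all stretches of one encounter undergo the same rotation.

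(iii) The Riemann-Siegel look-alike \cite{RS} holds for $D$, which is real on the real axis.

The spin components then relax at the rates $\Gamma_x=\kappa_y+\kappa_z$, and cyclically. Ergodic spin motion is the limit $\Gamma_j\to\infty$.

Let $Z^{(1)}$ be the orbit expansion obtained by using (\ref{Gutz}) at $a,c_1,c_2$ (the retarded arguments) and its conjugate at $b,c_3,c_4$ (the advanced ones). Put
\[
\he_+=\operatorname{diag}(a,a\,|\,c_1,c_2),\quad
\he_-=\operatorname{diag}(b,b\,|\,c_3,c_4),\quad
\he=\operatorname{diag}(\he_+,\he_-),\quad\Lambda=\operatorname{diag}(1,-1).
\]
Every label carries an additional two-valued index. The supertrace $\Str$ includes this index and counts numerator labels negatively, so $\Str1=0$ in each block.

Without spin, the sum over all structures of orbit sets is known to be the Wick expansion of
\begin{equation}
Z^{(1)}=e^{\frac i4\Str\he\Lambda}\int dB\,
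\exp\sum_{l\ge1}\frac1{2l}\,\mathcal G\Str(B\tilde B)^l
\label{Wick}
\end{equation}
(Sec.~VII of \cite{M09}; for more determinants see \cite{MN}). The supermatrix $B$ connects retarded with advanced labels. An $l$-encounter is a vertex, a link is a contraction, and an orbit is a closed index line. The two-valued index accounts for the two senses of traversal. Time reversal makes $\tilde B$ the dual of $B$, that is, its transpose conjugated by $\sigma_y$ in this index. For the doubled denominator labels the dual also exchanges the two copies antisymmetrically, which is merely a choice of basis.

The operator $\mathcal G$ differentiates the weight of an orbit piece with respect to its duration, at duration zero. This is the rule for encounters \cite{M09,NS,S09}. The inverse of the $l=1$ term is the weight of a link integrated over its duration.

With spin, a pair of mutually time-reversed orbits enters (\ref{Gutz}) with the factor $\tr U_\gamma$ in place of $2$. Hence it suffices to let the transport matrices act on the two-valued index, so that each closed line yields $\tr U_\gamma$. Reversed pieces are treated correctly because $\sigma_yU^T\sigma_y=U^{-1}$. By (ii), a piece of duration $\tau$ acts with a single Brownian rotation $g_\tau$ on all its stretches. Thus (\ref{Wick}) remains valid with
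\begin{equation}
\mathcal G\Str(B\tilde B)^l=\frac{d}{d\tau}\Big\langle\Str\big(e^{i\he_+\tau}g_\tau Bg_\tau^{-1}e^{-i\he_-\tau}\tilde B\big)^l\Big\rangle\Big|_{\tau=0}.
\label{gen}
\end{equation}

The sum over $l$ is carried out in Appendix~\ref{appA}. In terms of
\[
Q=\begin{pmatrix}2M-1&-2MB\\2\tilde BM&1-2M'\end{pmatrix},\qquad
M=(1-B\tilde B)^{-1},\quad M'=(1-\tilde BB)^{-1},
\]
which satisfies $Q^2=1$, we find that $Z^{(1)}$ is the expansion about $Q=\Lambda$ of
\begin{equation}
\mathcal Z=\int dQ\,\exp\Big[\frac i4\Str\he Q-\frac1{32}\sum_j\kappa_j\Str(\sigma_jQ)^2\Big].
\label{sigma}
\end{equation}
The flat measure $dB$ equals the invariant measure $dQ$ because both blocks have superdimension zero.

\section{Riemann-Siegel look-alike for the Kramers root. Equivalence with RMT}
\label{equiv}

By (iii), each numerator factor of (\ref{Z}) is a pseudo-orbit sum plus its conjugate. As in \cite{M09}, the truncation of these sums does not affect the asymptotic series. The energy average removes every product in which the phases $\pm\pi\bar N$ fail to cancel. Six terms remain,
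\begin{equation}
Z_{\rm sc}=\sum_wZ^{(1)}(w\he),
\label{six}
\end{equation}
one for each choice $w$ of the two $c_j$ that are treated as retarded.

At the point (\ref{ZtoC}), one term is non-oscillatory and one is proportional to $e^{2i\varepsilon}$. These are the counterparts of the two terms in \cite{Braun}. The other four are proportional to $e^{i\varepsilon}$. They are individually singular at $c_1=c_2$, and do not arise if the look-alike is applied to $D^2$.

The random-matrix ensemble to compare with is
\begin{equation}
H=H_{\rm GOE}\otimes1+i\sum_jA_j\otimes\sigma_j .
\label{ens}
\end{equation}
The $A_j$ are independent real antisymmetric Gaussian matrices whose entries have variance $\kappa_j/2$ in our units.

For large matrices, its generating function is the integral (\ref{sigma}) taken over Efetov's orthogonal manifold. That manifold is compact in the numerator sector and hyperbolic in the denominator sector, and the integral converges for $\operatorname{Im}(a-b)>0$. At $\kappa_j=0$ this is the standard reduction \cite{Efetov,VWZ}. Averaging over $A_j$ adds a quartic term that is too small to move the saddle-point manifold, and on it is a multiple of $\Str(\sigma_jQ)^2$. The coefficient follows from the golden rule. Spin flips caused by $A_j$ occur at the rate $\kappa_j/2$, so the polarization relaxes at the rate $\kappa_j$, as in the quadratic part of (\ref{sigma}).

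\medskip
\noindent\textbf{Result 1.} \emph{Expand the six series (\ref{six}) in powers of $\kappa_x,\kappa_y,\kappa_z$. Every coefficient is Borel summable without ambiguity. The resulting power series for $K$ converges, for all $\kappa_j\ge0$ and as a distribution on the whole axis $\tau>0$, to the form factor of the ensemble (\ref{ens}).}
\medskip

The derivation has three steps.

\emph{1. Saddle points.} A Taylor coefficient of (\ref{sigma}) has the form
\[
I(\he)=\int dQ\,P(Q)\,e^{\frac i4\Str\he Q},
\]
with a polynomial $P$. Put $z_\alpha=\rho\zeta_\alpha$ with generic real $\zeta_\alpha$, let $a-b$ approach the real axis from above, and take $\rho\to\infty$.

The phase is stationary at the matrices $Q$ that commute with $\he$. The hyperbolic sector has one such point and the compact sector has six, obtained from $\Lambda$ by permuting the $c_j$. These permutations preserve the measure and commute with the $\sigma_j$. The Gaussian integral at each point is a product of integer powers $(z_\alpha-z_\beta)^{-2q_\alpha q_\beta}$, so no phase depends on the ordering of the $\zeta_\alpha$. The complete stationary-phase expansion of $I$ is therefore the corresponding coefficient of (\ref{six}).

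\emph{2. The expansion determines $I$.} Any polynomial $P$ is generated by differentiating (\ref{sigma}) at $\kappa_j=0$ with respect to a general supermatrix source $\delta$ added to $\he$. With this source, the integral is the large-matrix limit of the GOE average of
\[
\prod_k\operatorname{Sdet}(\he+\delta-x_k)^{-1/2}
=\prod_\alpha D(z_\alpha)^{q_\alpha}\,
\exp\Big[-\frac12\sum_k\Str\ln\big(1+(\he-x_k)^{-1}\delta\big)\Big].
\]
Give $c_1,c_2$ small positive and $c_3,c_4$ small negative imaginary parts, and expand in $\delta$. By partial fractions, each coefficient of the exponential is a polynomial in $G(z_\alpha)$ and its derivatives, with coefficients rational in the differences $z_\alpha-z_\beta$. Each factor $G(z)$ is obtained by differentiating an additional ratio $D(z')/D(z)$.

The GOE average of any such ratio is the Pfaffian of Borodin and Strahov \cite{BS}, stated in Appendix~\ref{appB}. Its entries involve only rational functions, exponentials and
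\begin{equation}
f(x)=\int_0^\infty\frac{e^{ixt}}{1+t}\,dt=\int_0^\infty\frac{e^{-v}}{v-ix}\,dv ,
\label{f}
\end{equation}
where $2x$ is the difference of two arguments from opposite half-planes. Since $f'=-if-1/x$, this class of functions is closed under the required derivatives and confluent limits. Consequently
\[
I=\sum_\omega e^{i\rho\omega}I_\omega(\rho),
\]
where the sum is finite and each $I_\omega$ is a polynomial in $\rho^{\pm1}$ and in functions $f$ of nonzero real multiples of $\rho$.

The second integral in (\ref{f}) has no singularity on its path. It shows that $f$, and hence every $I_\omega$, is the Borel sum of its own asymptotic series. By uniqueness of asymptotic expansions, the six $I_\omega$ belonging to the saddle points are the Borel sums of the six orbit series. Any other $I_\omega$ has zero expansion and therefore vanishes. So the Borel sum of (\ref{six}) equals $I$. The identity continues analytically to the point (\ref{ZtoC}).

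\emph{3. Convergence.} At that point the phase in (\ref{sigma}) is $\varepsilon\theta(Q)$, with $\theta=\frac18\Str\Lambda Q$. Let $\phi$ be a smooth function with compact support in $\tau>0$. Equations (\ref{CK}) and (\ref{ZtoC}) give
\[
\int K(\tau)\phi(\tau)\,d\tau=\int dQ\;O(Q)\,\phi\big(\theta(Q)\big)\,
\exp\Big[-\frac1{32}\sum_j\kappa_j\Str(\sigma_jQ)^2\Big],
\]
where the quadratic polynomial $O$ is produced by $\partial_a\partial_b$.

The compact sector contributes a bounded amount to $\theta$, and the hyperbolic contribution tends to infinity with $Q$. The integrand thus has compact support. There the Taylor series of the exponential converges uniformly, together with the finitely many derivatives required by the Grassmann integration. The integral is an entire function of the $\kappa_j$, and by step 2 its Taylor coefficients are the semiclassical ones. This establishes Result 1.

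\section{Exact correlator of the crossover to the symplectic ensemble}
\label{exact}

We now evaluate (\ref{sigma}) for axial symmetry,
\[
\kappa_x=\kappa_y=\Gamma/2,\qquad\kappa_z=\Gamma/2+\kappa,\qquad\Gamma>0,\quad\kappa\ge0 .
\]
The component $\sigma_z$ relaxes at the rate $\Gamma$. The case $\kappa=0$ is the GOE--GSE crossover, and $\kappa\to\infty$ is the GUE--GSE crossover.

At $\Gamma=0$ the generating function is
\begin{equation}
Z_0=\frac{\prod_j(c_j-a)^2(c_j-b)^2}{(a-b)^4\prod_{j<k}(c_j-c_k)}\;
\partial_{a'}\partial_{b'}\operatorname{Pf}W\Big|_{a'=a,\;b'=b}.
\label{Z0}
\end{equation}
Here $W$ is the antisymmetric $8\times8$ matrix (\ref{W}) of Appendix~\ref{appB}, with rows labelled $c_1,\dots,c_4,a,a',b,b'$. Define the operators
\begin{align}
\mathcal L_0&=\frac12(\partial_a^2+\partial_b^2)+2\,\frac{\partial_a-\partial_b}{a-b}
-\sum_j\partial_{c_j}^2-\sum_{j<k}\frac{\partial_{c_j}-\partial_{c_k}}{c_j-c_k},\nonumber\\
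\mathcal L&=\mathcal L_0-\sum_j\Big(\frac{\partial_a+2\partial_{c_j}}{a-c_j}+\frac{\partial_b+2\partial_{c_j}}{b-c_j}\Big),\nonumber\\
\mathcal D&=\sum_{m+n\le8}\frac{(-1)^m}{m!\,n!}\Big(\frac\Gamma2\Big)^{m+n}\mathcal L_0^{\,m}\mathcal L^{\,n}.
\label{Dop}
\end{align}
For $s\in\mathbb R^3$ put
\[
g(s)=\tfrac12\,(s_1+s_2+s_3,\;s_1-s_2-s_3,\;s_2-s_1-s_3,\;s_3-s_1-s_2),
\]
\[
J(s)=\int_{|n|=1}\frac{d^2n}{4\pi}\,\frac{\sin r}{r},\qquad r^2=\sum_js_j^2n_j^2 .
\]

\medskip
\noindent\textbf{Result 2.} \emph{For $\Gamma>0$, $\kappa\ge0$ and $\operatorname{Im}\varepsilon>0$, the correlator of the ensemble (\ref{ens}) is}
\begin{equation}
C(\varepsilon)=\frac1{48\pi\Gamma^5\varepsilon^3}\int d\eta\;\eta\,(2\varepsilon\eta-\Gamma)\,e^{2\eta(\varepsilon-\eta)/\Gamma}
\int d^3s\prod_{j<k}|s_j^2-s_k^2|\;e^{-s^2/2\Gamma}\,J\Big(\frac{\varepsilon s}\Gamma\Big)\,\Psi(\eta,s),
\label{main}
\end{equation}
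\emph{where $\eta$ runs along any horizontal line in the upper half-plane and}
\[
\Psi(\eta,s)=(\partial_a+\partial_b)^2\,\mathcal DZ_0\Big|_{a=\eta,\;b=-\eta,\;c_j=ig_j(s)} .
\]
\emph{The function $\Psi$ is free of singularities on the domain of integration, and the integral converges absolutely. It continues $C$ to all real $\varepsilon\ne0$.}
\medskip

The function $\Psi$ is a polynomial in $\Gamma$, obtained from (\ref{Z0}) by finitely many differentiations. For $\kappa=0$ it contains only rational functions, exponentials and $f(\eta)$.

To derive (\ref{main}), define the spin average $R$ of $Q$ by
\[
R\otimes1=\tfrac14\Big(Q+\sum_j\sigma_jQ\sigma_j\Big),
\]
and write $\str$ for the supertrace without the spin index. Using $Q^2=1$, we have $\sum_j\Str(\sigma_jQ)^2=8\str R^2$. Hence
\begin{equation}
\mathcal Z=\int d\mu(Q)\;e^{\frac i2\str\he R-\frac\Gamma8\str R^2},\qquad
d\mu=dQ\;e^{-\frac\kappa{32}\Str(\sigma_zQ)^2}.
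\label{ZR}
\end{equation}
The supermatrix $R$ consists of a $2\times2$ quaternion block $R_B$, a real symmetric $4\times4$ block $R_F$, and sixteen independent anticommuting entries. The measure $d\mu$ is invariant under the orthosymplectic supergroup that acts on $R$ and commutes with the spin matrices.

Allow $\he$ to be a general supermatrix of the same type as $R$. The flat super-Laplacian with respect to $\he$ inserts $-X/4$ in (\ref{ZR}), where $X=\str R^2$. The integral is an invariant function of $\he$, so the Laplacian acts through its radial part \cite{Guhr,GK}. This is
\[
\mathcal B^{-1}\Big(\tfrac12\partial_a\mathcal B\partial_a+\tfrac12\partial_b\mathcal B\partial_b-\sum_j\partial_{c_j}\mathcal B\partial_{c_j}\Big)=\mathcal L,\qquad
\mathcal B=\frac{(a-b)^4\prod_{j<k}(c_j-c_k)}{\prod_j(a-c_j)^2(b-c_j)^2}.
\]
Now set the anticommuting entries of $\he$ to zero. The Laplacian in the remaining entries inserts $-X_0/4$, where $X_0=\tr R_B^2-\tr R_F^2$. Its radial part is $\mathcal L_0$.

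The difference $X-X_0$ is bilinear in sixteen anticommuting quantities, so its ninth power vanishes. Therefore
\[
e^{-\Gamma X/8}=e^{-\Gamma X_0/8}\sum_{m+n\le8}\frac{(\Gamma X_0/8)^m(-\Gamma X/8)^n}{m!\,n!}.
\]
Inserting this finite sum in the integral at $\Gamma=0$ gives precisely $\mathcal DZ_0$. The use of two Laplacians to perform Grassmann integrals is due to Kieburg, Kohler and Guhr \cite{KKG}.

The termination can be checked directly for a single pair $a,c$, where it must occur after the linear term. In that case $\mathcal L_0=\frac12\partial_a^2-\partial_c^2$ and $V=\mathcal L-\mathcal L_0=-(a-c)^{-1}(\partial_a+2\partial_c)$. One finds $[\mathcal L_0,V]=V^2$, which says that the quadratic term $\mathcal L^2-2\mathcal L_0\mathcal L+\mathcal L_0^2$ vanishes.

The function $\mathcal DZ_0$ is an integral of type (\ref{ZR}) with a polynomial insertion. It is thus entire in $a+b$ and the $c_j$, analytic for $\operatorname{Im}(a-b)>0$, and of at most exponential growth on our contours. In particular, the apparent poles in (\ref{Z0}) and (\ref{Dop}) at $a=c_j$, $b=c_j$ and $c_j=c_k$ cancel.

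It remains to insert $e^{-\Gamma X_0/8}$. This factor separates into two ordinary heat kernels, one acting on $a-b$ and one on the traceless part of the numerator source. They are computed in Appendix~\ref{appC}. For $c_1=c_2=-c_3=-c_4=\varepsilon/2$, $a=u+\varepsilon/2$ and $b=u-\varepsilon/2$, the outcome is
\begin{equation}
\mathcal Z=\frac1{12\pi\Gamma^5\varepsilon^3}\int d\eta\;\eta(2\varepsilon\eta-\Gamma)e^{2\eta(\varepsilon-\eta)/\Gamma}
\int d^3s\prod_{j<k}|s_j^2-s_k^2|\,e^{-s^2/2\Gamma}J\Big(\frac{\varepsilon s}\Gamma\Big)\,(\mathcal DZ_0)(u+\eta,u-\eta,ig).
\label{Zfinal}
\end{equation}
The Gaussians dominate the exponential growth for every complex $\varepsilon\neq0$. Applying $\frac14\partial_u^2$ at $u=0$, as prescribed by (\ref{ZtoC}), gives (\ref{main}).

\section{Strong coupling; origin of the logarithmic singularity}

Let all $\Gamma_j$ tend to infinity at fixed $\varepsilon$. The spin term in (\ref{sigma}) then confines $Q$ to the matrices $R\otimes1$, which form Efetov's symplectic manifold. The Gaussian integral over the transverse, triplet components is unity by supersymmetry. Hence $C\to C_{\rm GSE}$, which is the result of \cite{Braun}.

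This includes the term $\frac\pi2(\varepsilon+i)e^{i\varepsilon}/\varepsilon^2$. In the present treatment it originates from the four mixed terms of (\ref{six}). No Stokes constant has to be chosen, since no Borel transform is singular on its path at any order in the $\kappa_j$.

The approach to the singularity follows, to leading order, from Laplace's method with both $\varepsilon$ and the $\Gamma_j$ large. The $e^{i\varepsilon}$ term of $C_{\rm GSE}$ is multiplied by the Gaussian integral over the triplet components at a mixed saddle point,
\[
\mathcal P(\varepsilon)=\prod_j\prod_{\alpha,\beta}\big[\Gamma_j-i(z_\alpha-z_\beta)\big]^{-q_\alpha q_\beta/2}
=\prod_j\big(1+\varepsilon^2/\Gamma_j^2\big)^{-1/2}.
\]
Here $\alpha$ runs over the retarded arguments $a,c_1,c_3$ and $\beta$ over the advanced ones $b,c_2,c_4$. This is a damping factor of the type found by Andreev and Altshuler \cite{AA} for spatial diffusion modes. Near $\tau=1$ its Fourier transform gives
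\[
K(\tau)\simeq\frac12-\frac14\ln|1-\tau|-\frac14\int_0^\infty\frac{d\varepsilon}\varepsilon\,\big[1-\mathcal P(\varepsilon)\big]\cos\big(\varepsilon(\tau-1)\big).
\]
The logarithmic divergences of the last two terms cancel. With Euler's constant $\gamma_E$, the height of the peak is
\[
K(1)\simeq\tfrac14(\ln2\Gamma+\gamma_E+1)\quad(\kappa=0),\qquad
K(1)\simeq\tfrac14(\ln2\Gamma+\gamma_E+2)\quad(\kappa\to\infty).
\]

\section{Conclusion}

Ergodicity of the spin is not needed for periodic orbits to reproduce RMT beyond the Heisenberg time. With Brownian spin transport, encounters of all orders sum to one matrix integral. The Riemann-Siegel look-alike for the Kramers root supplies all six of its saddle points. Their Borel sums give the form factor as a convergent series in three arbitrary relaxation rates.

For axial symmetry the series is summed by (\ref{main}). This formula interpolates between the orthogonal, unitary and symplectic correlators. Its integrand is long when written out, and we have not evaluated it numerically.

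Two questions remain open. For three different rates we have the convergent series but no counterpart of (\ref{main}). Assumptions (i)--(iii) also remain unproved for individual Hamiltonians, as do their analogues in earlier work.

\section{Appendix}

\subsection{Sum over encounters}
\label{appA}

The energy part of (\ref{gen}) contributes to the exponent of (\ref{Wick})
\[
\frac i2\Str\big[\he_+(M-1)-\he_-(M'-1)\big]=\frac i4\Str\he\,(Q-\Lambda).
\]
The spin part contributes $\frac12\sum_j\kappa_j\Phi_j''(0)$, where
\[
\Phi_j(s)=-\Str\ln\big(1-e^{isS}Be^{-isS}\tilde B\big),\qquad S=\sigma_j/2 .
\]
With $\dot B=i[S,B]$ and $\ddot B=-[S,[S,B]]$, we have $\Phi_j''(0)=\Str(M\ddot B\tilde B)+\Str(M\dot B\tilde B)^2$. The identities $B\tilde BM=M-1$ and $\tilde BMB=M'-1$ give
\begin{align*}
\Str(M\ddot B\tilde B)&=-\Str S^2(M-1)-\Str S^2(M'-1)+2\Str(SBS\tilde BM),\\
\Str(M\dot B\tilde B)^2&=-\Str[S(M-1)]^2-\Str[S(M'-1)]^2+2\Str\big(S(M-1)BS\tilde BM\big).
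\end{align*}
Adding these,
\[
\Phi_j''(0)=-\Str[SMS(M-1)]-\Str[SM'S(M'-1)]+2\Str(SMBS\tilde BM).
\]
Multiplying out the blocks of $Q$ gives $\Str(SQ)^2=-4\Phi_j''(0)+\Str S^2$, and the last term vanishes. Thus $\Phi_j''(0)=-\frac1{16}\Str(\sigma_jQ)^2$, which yields (\ref{sigma}).

\subsection{Generating functions without spin flips}
\label{appB}

Take $k$ numerator arguments $c_j$ and $k$ non-real denominator arguments $\beta_l$. In our units, Theorem 1.3.1(i) of \cite{BS} states that for the GOE, in the limit of large matrices,
\begin{equation}
\left\langle\prod_{j=1}^k\frac{D(c_j)}{D(\beta_j)}\right\rangle=\mathcal C\operatorname{Pf}W,\qquad
\mathcal C=\frac{\prod_{j,l}(c_j-\beta_l)}{\prod_{j<l}(c_j-c_l)(\beta_j-\beta_l)} .
\label{Pf}
\end{equation}
The rows of the antisymmetric matrix $W$ are ordered as $c_1,\dots,c_k,\beta_1,\dots,\beta_k$. Its entries are the following, taken at $\kappa=0$:
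\begin{align}
W(c,c')&=\frac12\int_0^1d\nu\;\nu\,\sin\frac{\nu(c-c')}2\;e^{\kappa\nu^2/4},\nonumber\\
W(c,\beta)&=\frac{e^{\pm i(\beta-c)/2}}{c-\beta}\qquad(\pm\operatorname{Im}\beta>0),\nonumber\\
W(\beta,\beta')&=i\int_1^\infty\frac{d\lambda}\lambda\;e^{i\lambda(\beta-\beta')/2-\kappa\lambda^2/4}\qquad(\operatorname{Im}\beta>0>\operatorname{Im}\beta').
\label{W}
\end{align}
The entry $W(\beta,\beta')$ vanishes if both points lie in the same half-plane. At $\kappa=0$ the last line of (\ref{W}) equals $ie^{ix}f(x)$, with $x=(\beta-\beta')/2$.

For couplings $(0,0,\kappa)$, the doublets of (\ref{ens}) are the levels of the Pandey-Mehta matrix $H_{\rm GOE}+iA_z$. Let $Q_c$ be the spin-up block of $Q$. The spin term in (\ref{sigma}) is then $-\frac\kappa8\str Q_c^2$, and a source commuting with $\sigma_z$ couples as $\frac i2\str\he Q_c$.

Hence $\partial_\kappa$ acts as one half of the Laplacian on Hermitian supermatrices, whose radial part is \cite{Guhr}
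\[
\mathcal C\Big(\sum_l\partial_{\beta_l}^2-\sum_j\partial_{c_j}^2\Big)\mathcal C^{-1}.
\]
So $\operatorname{Pf}W$ obeys a free heat equation. Each of its terms is a product of entries that depend on disjoint variables and evolve separately. This produces the Gaussian factors in (\ref{W}) and leaves $W(c,\beta)$ unchanged.

The equation fixes all Taylor coefficients in $\kappa$. They determine the function, since its Fourier transform is entire in $\kappa$ by step 3 of Sec.~\ref{equiv}. Thus (\ref{Pf}) holds for all $\kappa\ge0$. Setting $k=4$ and $\beta=(a,a',b,b')$, and letting $a'\to a$, $b'\to b$, gives (\ref{Z0}).

\subsection{The two heat kernels}
\label{appC}

Up to nilpotent terms, $R_B$ is a positive quaternion matrix times $\Lambda$. It therefore has two real, doubly degenerate eigenvalues $\bar\mu\pm\mu$ with $\mu>0$. Since $\str R=0$, we have $R_F=\bar\mu+R_0$ with $R_0$ traceless. The mean $\bar\mu$ drops out of $X_0$:
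\[
e^{-\Gamma X_0/8}=e^{-\Gamma\mu^2/2}\;e^{\frac\Gamma8\tr R_0^2}.
\]

\emph{Denominator sector.} Put $y=(a-b)/2$. Apart from the source term, the integrand is invariant under the group $Sp(1,1)$ that diagonalizes $R_B$. Integrating over its orbit, a four-dimensional hyperboloid, gives the $y$-dependence
\[
\int_1^\infty d\lambda\,(\lambda^2-1)\,e^{2i\mu y\lambda}\;\propto\;h(y)=\frac1y\,\partial_y\frac{e^{2i\mu y}}y .
\]
Along any horizontal line in the upper half-plane,
\begin{equation}
e^{-\Gamma\mu^2/2}\,h(y)=\sqrt{\frac2{\pi\Gamma}}\;\frac1{y^3}\int d\eta\;\eta\Big(y\eta-\frac\Gamma4\Big)e^{-2(y-\eta)^2/\Gamma}\,h(\eta).
\label{kB}
\end{equation}
Indeed, one integration by parts turns the right-hand side into
\[
\sqrt{\frac2{\pi\Gamma}}\;\frac{y\partial_y-1}{y^3}\int d\eta\;e^{-2(y-\eta)^2/\Gamma+2i\mu\eta},
\]
and the Gaussian integral gives the left-hand side. The kernel in (\ref{kB}) does not depend on $\mu$, so it can be taken outside the integral over $Q$.

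\emph{Numerator sector.} Let $Y$ be a traceless real symmetric $4\times4$ matrix with normalized weight proportional to $e^{-\tr Y^2/2\Gamma}$. Then $\langle e^{\tr YR_0/2}\rangle=e^{\frac\Gamma8\tr R_0^2}$. This factor is therefore produced by shifting the numerator source $\hat c$ to $\hat c+iY$ and averaging.

Take $\hat c=\frac\varepsilon2\Lambda_F$ with $\Lambda_F=\operatorname{diag}(1,1,-1,-1)$. For an entire invariant function $F$ of exponential growth, a shift of contour gives
\[
\langle F(\hat c+iY)\rangle=e^{\varepsilon^2/2\Gamma}\big\langle e^{-i\varepsilon\tr(Y\Lambda_F)/2\Gamma}F(iY)\big\rangle .
\]
Write the eigenvalues of $Y$ as $g(s)$. Then $\tr Y^2=s^2$, and the Vandermonde factor is $\prod_{j<k}|s_j^2-s_k^2|$. Mehta's integral \cite{Mehta} gives the normalization
\[
\int d^3s\prod_{j<k}|s_j^2-s_k^2|\,e^{-s^2/2\Gamma}=24\sqrt{2\pi}\,\Gamma^{9/2}.
\]

Under the covering $SO(4)\to SO(3)\times SO(3)$, traceless symmetric $4\times4$ matrices transform as $3\times3$ matrices, and $\Lambda_F$ corresponds to one of rank one. The angular average is thus an average over two independent unit vectors $n,n'$, with $\tr Y\Lambda_F=2\sum_js_jn_jn_j'$. Integrating over $n'$ leaves $J(\varepsilon s/\Gamma)$.

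Finally, multiply this kernel by (\ref{kB}) at $y=\varepsilon/2$. The factors $e^{\pm\varepsilon^2/2\Gamma}$ cancel, and (\ref{Zfinal}) follows. The integrations may be interchanged because $\operatorname{Im}\eta>0$ gives exponential decay in $R_B$, the block $R_F$ is bounded, and the weights of $\eta$ and $Y$ are Gaussian.

\end{document}
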